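\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Connectivity Augmentation under Cut Arrivals\\ and Optimal Weighted Online Geometric Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Weighted Connectivity Augmentation with cut arrivals, minimum cuts of an $n$-vertex graph are revealed one by one, and each must be crossed by a purchased link. Hathcock, Subramanian, Umboh and Zlatin gave a randomized $O(\log n\log\log n)$-competitive algorithm through a reduction to geometric hitting set. We give a deterministic polynomial-time $O(\log n)$-competitive algorithm, which is optimal even among randomized algorithms. With general costs on general graphs, this ratio was known only in the more restrictive node-arrival model.

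We also settle the geometric problem, in much greater generality. For every weighted set system on $N$ elements with linear shallow cell complexity, we give a randomized polynomial-time $O(\log N)$-competitive algorithm for online hitting set, even when each request is a union of constantly many sets. This gives the optimal ratio for hitting three-sided rectangles, disks, pseudo-disks and halfspaces in $\R^3$ with weighted points. For the last three families the previous bound was $O(\log^2N)$. For unit costs we achieve $O(\log N)$ deterministically.
\end{abstract}

\section{Introduction}

A network that is already in service is usually made more reliable by buying extra edges, called links, across its weakest cuts. When the cuts that matter become known only over time, the designer faces the following problem.

\begin{problem}[OWCAP with cut arrivals \cite{HSUZ26}]
The input is a $k$-edge-connected graph $G=(V,E)$ on $n$ vertices and a set of links $L\subseteq\binom V2$ with non-negative costs. Cuts of $G$ of size $k$ arrive online. Each must be crossed by a purchased link before the next one arrives. Purchases are permanent, and their total cost is to be minimized.
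\end{problem}

In the \emph{node-arrival} model, a request is instead a pair of vertices that must become $(k+1)$-edge-connected. Such a request can be simulated by presenting all $k$-cuts that separate the pair, so cut arrivals are the more general model. On cycles with unit costs they are strictly harder \cite{HSUZ26}.

Both problems are instances of online hitting set, and the general algorithm of Alon et al.~\cite{AAABN09} is $O(\log^2n)$-competitive for them. Every randomized algorithm has ratio $\Omega(\log n)$, already on trees \cite{GKR12}. This bound was matched for trees by Naor, Umboh and Williamson \cite{NUW22}. Under node arrivals it was matched for unit costs by Garg and Subramanian \cite{GS26}, and for general costs by Garg, Hommelsheim and Lindermayr \cite{GHL26}. The last algorithm chooses which separating cuts to cover so that they form a laminar family. That choice is unavailable when the adversary names the cuts.

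For cut arrivals, Hathcock, Subramanian, Umboh and Zlatin \cite{HSUZ26} obtained the ratio $O(\log n)$ for unit costs and the randomized ratio $O(\log n\log\log n)$ for general costs. They map links to points in the plane and cuts to \emph{TL-rectangles}, that is, sets of the form $([a,b]\times[c,\infty))\cup((-\infty,a']\times[b',c'])$. They then prove the ratio $O(\log N\log\log N)$ for hitting TL-rectangles with $N$ weighted points. This leaves two questions.

\begin{itemize}
\item[] \textbf{Question 1:} Is there an $O(\log n)$-competitive algorithm for OWCAP with cut arrivals? Can it be deterministic?
\item[] \textbf{Question 2:} Do TL-rectangles, and other geometric families such as disks, admit a logarithmic competitive ratio when the points have costs?
\end{itemize}

\subsection{Our Results}

We answer both questions affirmatively.

\begin{theorem}\label{thm:cut}
There is a deterministic polynomial-time $O(\log n)$-competitive algorithm for OWCAP with cut arrivals.
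\end{theorem}

For Question 2 we need only a weak combinatorial hypothesis. The \emph{traces} of a set system $(U,\F)$ on $W\subseteq U$ are the distinct sets $S\cap W$ with $S\in\F$.

\begin{definition}\label{def:sparse}
Let $\varphi\ge2$ and $d\ge1$. A set system $(U,\F)$ is \emph{$(\varphi,d)$-sparse} if on every $W\subseteq U$ it has at most $\varphi|W|$ traces of size two, and at most $\varphi(|W|+1)^d$ traces in all.
\end{definition}

The first condition bounds the VC-dimension by $2\varphi+1$, because all pairs of a shattered set are traces. So when $\varphi=O(1)$, the second condition follows with $d=O(1)$ by the Sauer--Shelah lemma. In particular, systems of \emph{linear shallow cell complexity}, which have $O(|W|\,\mathrm{poly}(\kappa))$ traces of size at most $\kappa$ on every $W$, are $(O(1),O(1))$-sparse.

\begin{theorem}\label{thm:sparse}
Fix integers $d,r\ge1$. Let $(U,\F)$ be $(\varphi,d)$-sparse, and let $s\ge2$ bound the size of its sets. There is a randomized polynomial-time $O(\log\varphi\cdot\log s)$-competitive algorithm for weighted online hitting set in which each request is given as a union of at most $r$ members of $\F$.
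\end{theorem}

Every system of $m\ge2$ sets is $(m,1)$-sparse, so the theorem contains the general $O(\log m\log s)$ bound \cite{AAABN09,BN09}. In geometric settings it gives the following.

\begin{corollary}\label{cor:geo}
Weighted online hitting set on $N$ points has a randomized polynomial-time $O(\log N)$-competitive algorithm when the requests are TL-rectangles, disks, members of a family of pseudo-disks, halfspaces in $\R^3$, or shortest-path balls in a graph excluding a fixed minor. For arbitrary axis-parallel rectangles in the plane, the ratio is $O(\log N\log\log N)$.
\end{corollary}

The $O(\log N)$ bounds are optimal. Each of these families can express intervals on a line, for which randomized algorithms have ratio $\Omega(\log N)$ \cite{ZCZ26}. With unit costs, randomness is unnecessary.

\begin{theorem}\label{thm:unit}
In the setting of Theorem~\ref{thm:sparse}, suppose that $\varphi$ is fixed, $\F$ is known in advance, and all costs are $1$. Then there is a deterministic polynomial-time $O(\log s)$-competitive algorithm.
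\end{theorem}

We do not know whether the weighted bounds of Corollary~\ref{cor:geo} can be achieved deterministically, or whether the bound for arbitrary rectangles is tight.

\subsection{Our Techniques}

\paragraph{Cut arrivals.}
As in \cite{HSUZ26}, we may assume that $G$ is a cycle. A balanced binary tree splits the links crossing a cut into three kinds of pieces. A request has two pieces of the first kind, and a link takes part in $O(\log n)$ nested families of them. For the second kind these numbers are exchanged. We pay for the first kind at rate $1$ and for the second at rate $1/\log n$, so that the two logarithms add. The pieces of the third kind are planar quadrants, which we handle by a recursion on cost classes. Decompositions into chains, with separate accounting for two kinds of links, also underlie \cite{NUW22,GHL26}.

\paragraph{Sparse set systems.}
The approach of \cite{BGK26,HSUZ26} is to take an arbitrary online fractional solution, represent it by copies of the elements that become active over time, and sample the copies. The activation time acts as an additional coordinate, which can destroy sparsity. This is the origin of the factor $\log\log N$ in \cite{HSUZ26}.

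We keep the copies, but build the fractional solution with the rounding in mind. Each request is answered by a large group of active copies, and we ensure that few \emph{pairs} of copies ever share a group. Before an element can join a group, it must buy a \emph{permit} for each copy it might meet there. The danger is that permits delay the elements of the optimum for too long. To bound the delay, we apply sparsity to a single static vector: the optimum plus a $\Theta(1/\log s)$ fraction of the algorithm's own final solution. The resulting inequality has the algorithm's cost on both sides, with coefficient $1/2$ on the right. Once few pairs share a group, an online version of quasi-uniform sampling \cite{Var10,CGKS12} loses only $O(\log\varphi)$.

\subsection{Related Work}

\paragraph{Offline problems.}
Weighted connectivity augmentation has a $(1.5+\varepsilon)$-approximation \cite{TZ23}. Quasi-uniform sampling was introduced by Varadarajan \cite{Var10}. Chan, Grant, K\"onemann and Sharpe \cite{CGKS12} refined it into a constant-factor approximation for weighted systems of linear shallow cell complexity.

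\paragraph{Online geometric hitting set.}
For unit costs, logarithmic ratios were obtained for intervals, half-planes and unit disks by Even and Smorodinsky \cite{ES14}, and for bottomless rectangles by De, Singh and T\'oth \cite{DST24}. Zhou, Cao and Zhang \cite{ZCZ26} recently gave a randomized $O(\varphi\log N)$-competitive algorithm for unit costs under the first condition of Definition~\ref{def:sparse}. This covers arbitrary disks. For constant $\varphi$, Theorem~\ref{thm:sparse} extends that ratio to general costs and Theorem~\ref{thm:unit} makes it deterministic, by a different method. Bhore, Gupta and Kumar \cite{BGK26} announced $O(\log N\log\log N)$ for weighted systems of linear shallow cell complexity, but their paper was retracted. Our proofs use none of its results.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cut} proves Theorem~\ref{thm:cut}. Section~\ref{sec:sparse}, which does not depend on Section~\ref{sec:cut}, proves Theorem~\ref{thm:sparse} and Corollary~\ref{cor:geo}. Section~\ref{sec:unit} proves Theorem~\ref{thm:unit}.

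\section{Preliminaries}\label{sec:prelim}

\subsection{Online Hitting Set and Competitive Analysis}

A finite set $U$ of $N$ elements with costs $c_p\ge0$ is known in advance. Non-empty requests $R_1,R_2,\ldots\subseteq U$ arrive, and after step $t$ the algorithm must own an element of $R_t$. In OWCAP the elements are the links, and a cut is identified with the set of links crossing it. Let $\OPT$ be the least cost of a set hitting all requests. An algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot\OPT$ on every request sequence fixed in advance.

We buy all elements of cost zero at the start and ignore the requests they hit. Hence we assume that costs are positive. For $z\in\R^U$ we write $z(S)=\sum_{p\in S}z_p$ and $c\cdot z=\sum_pc_pz_p$.

\subsection{Accounts}

We describe our primal-dual algorithms in terms of \emph{accounts}. An account has a positive price and a balance, which starts at zero and persists from one request to the next. While a request is being served, a clock runs and money is paid into some accounts at prescribed rates. An account \emph{closes} when its balance reaches its price, and it receives nothing afterwards. If several rules pay into one account, their rates add.

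Within a request, rates change only when an account closes. A process with polynomially many accounts can therefore be simulated in polynomial time. We write $y_t$ for the clock time spent on request $t$. For a set $\X$ of requests we put $y(\X)=\sum_{t\in\X}y_t$, and we let $Y=\sum_ty_t$.

\section[A deterministic O(log n)-competitive algorithm for OWCAP under cut arrivals]{A deterministic $O(\log n)$-competitive algorithm for OWCAP under cut arrivals}\label{sec:cut}

Let $h=\lceil\log_2n\rceil$, so that $|L|\le4^h$. At the loss of a factor $4$, we round every cost up to an integer power of $4$.

To each request we will attach at most $4$ \emph{fast candidates} and at most $4h$ \emph{slow candidates}. All of them are links of the request.

\begin{algo}\label{alg:cut}
Each link $p$ has an account of price $c_p$. If the arriving request is already hit, do nothing. Otherwise, pay each fast candidate at rate $1$ and each slow candidate at rate $1/h$ until an account closes. Buy every link whose account has closed.
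\end{algo}

The algorithm is feasible and costs at most $8Y$. Since no account is overpaid, every link $q$ and every set $\X$ of requests satisfy
\begin{equation}\label{eq:load}
y(\X)\le
\begin{cases}
c_q&\text{if $q$ is a fast candidate of every request in $\X$,}\\
h\,c_q&\text{if $q$ is a slow candidate of every request in $\X$.}
\end{cases}
\end{equation}
We will choose the candidates so that the requests containing any one link $p$ take total time $O(h)\,c_p$.

\subsection{Chains and quadrants}

A \emph{chain} is a family of sets of links that is totally ordered by inclusion.

\begin{lemma}\label{lem:chain}
Each non-empty member $X$ of a chain can be given a \emph{leader} in $X$ so that, for every link $p$, the distinct leaders of the members containing $p$ have total cost at most $2c_p$.
\end{lemma}

\begin{proof}
Order the links so that every member is a prefix. The leader of $X$ is the first among its cheapest links. Two members with the same minimum cost then have the same leader. So the leaders in question have distinct costs, and each cost is a power of $4$ that is at most $c_p$.
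\end{proof}

For $p,q\in\R^2$, write $p\le q$ if $p_1\le q_1$ and $p_2\le q_2$. A \emph{quadrant} is a set $\{p:p\le\theta\}$ with $\theta\in\R^2$.

\begin{lemma}\label{lem:quad}
Let $P$ be a set of links represented by distinct points of $\R^2$. Each quadrant $D$ that meets $P$ can be given one fast and at most $h$ slow candidates in $D\cap P$ so that the following holds. Let $p\in P$, and let $\X$ be a set of requests. If the candidates of each $t\in\X$ include those of some quadrant $D_t\ni p$, then $y(\X)\le(8h+3)c_p$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $P_j$ be the set of points of cost at most $4^j$. Let $T_j$ be the list of $\le$-minimal points of $P_j$, sorted by increasing first coordinate and hence by decreasing second coordinate. Let $4^{j(D)}$ be the least cost in $D\cap P$. For every $j\ge j(D)$, the set $D\cap T_j$ is a non-empty contiguous run of $T_j$.

\emph{The fast candidate.} Fix a binary search tree on each $T_j$ with at most $2h+1$ levels. The fast candidate of $D$ is the shallowest point of $D\cap T_{j(D)}$, as in the standard rule for intervals \cite{ES14}. It is an ancestor of every point of this run, where a point counts as its own ancestor.

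\emph{The slow candidates.} We define a map $\sigma_j:T_{j-1}\to P_j$ greedily. Take the first unassigned point $q$ of $T_{j-1}$. Among the points $p^*\in P_j$ with $p^*\le q$, choose one with the least second coordinate. Set $\sigma_j(q')=p^*$ for all unassigned $q'\ge p^*$, and repeat. The points assigned in one step form a contiguous block that starts at $q$.

For $p'\in P_j$, the points $q\in T_{j-1}$ with $q\ge p'$ form a contiguous run. By the choice of $p^*$, a block that starts inside this run extends at least to its end. So the run meets at most two blocks, and
\begin{equation}\label{eq:two}
\bigl|\{\sigma_j(q):q\in T_{j-1},\ q\ge p'\}\bigr|\le2 .
\end{equation}
For each $j$ with $j(D)<j\le j(D)+h$, take the first point $q$ of $D\cap T_{j-1}$ and make $\sigma_j(q)$ a slow candidate of $D$. It lies in $D$ because $\sigma_j(q)\le q$.

\emph{Analysis.} Let $c_p=4^J$. A request with $j(D_t)<J-h$ has a fast candidate of cost less than $4^{J-h}$. There are at most $4^h$ links, so by \eqref{eq:load} these requests take total time at most $c_p$. Let $\X'$ consist of the other requests of $\X$. For $j\le J$ define
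\[
f(j)=\max_{p'\in P_j}y\bigl(\{t\in\X':p'\in D_t\}\bigr),
\]
with $f(j)=0$ if $P_j$ is empty. Then $f(j)=0$ for $j<J-h$, and $y(\X')\le f(J)$.

Fix $j\le J$ with $P_j\neq\emptyset$. The maximum is attained at some $p'\in T_j$, since moving down in the order $\le$ never leaves a quadrant. Consider $t\in\X'$ with $p'\in D_t$, so that $j(D_t)\le j$. If $j(D_t)<j$, let $q$ be the first point of $D_t\cap T_{j-1}$. There are three cases.
\begin{itemize}
\item $j(D_t)=j$. The fast candidate of $D_t$ is an ancestor of $p'$ in the tree on $T_j$. These requests take time at most $(2h+1)4^j$.
\item $j(D_t)<j$ and $q\ge p'$. Since $j\le J\le j(D_t)+h$, the point $\sigma_j(q)$ is a slow candidate. By \eqref{eq:two}, these requests take time at most $2h\cdot4^j$.
\item $j(D_t)<j$ and $q\not\ge p'$. If $q_1<p'_1$, let $q'$ be the last point of $T_{j-1}$ with $q'_1<p'_1$. Then $q'_2\le q_2$, so $q'\in D_t$. Otherwise $q_2<p'_2$, and by symmetry $D_t$ contains the first point $q''$ of $T_{j-1}$ with $q''_2<p'_2$. The points $q',q''\in P_{j-1}$ do not depend on $t$. So these requests take time at most $2f(j-1)$.
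\end{itemize}
Thus $f(j)\le(4h+1)4^j+2f(j-1)$, and induction gives $f(j)\le2(4h+1)4^j$. Altogether, $y(\X)\le c_p+f(J)\le(8h+3)c_p$.
\end{proof}

\subsection{The cycle case}

\begin{theorem}\label{thm:cycle}
There is a deterministic polynomial-time $O(\log n)$-competitive algorithm for OWCAP with cut arrivals when $G$ is a cycle.
\end{theorem}

\begin{proof}
Number the vertices $1,\ldots,n$ along the cycle, and write links as $(i,j)$ with $i<j$. One side of each minimum cut is an interval $[a,b]$. Fix a binary tree of height at most $h$ whose leaves are $1,\ldots,n$ in order, and let $I_u$ be the interval of leaves below a node $u$. The \emph{home} of a link is the lowest common ancestor of its ends.

Consider a request $[a,b]$, and let $u$ be the lowest common ancestor of $a$ and $b$. If $u$ is not a leaf, call its children $u_0$ and $u_1$, so that $a\in I_{u_0}$ and $b\in I_{u_1}$. A link crossing $[a,b]$ has an end in $I_u$. Its home is therefore above $u$, below $u$, or equal to $u$. We split the request accordingly, ignoring empty pieces.

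\emph{Home above $u$.} For each child $u'$ of $u$, form the piece of links with one end in $[a,b]\cap I_{u'}$ and the other end outside $I_u$. The set $[a,b]\cap I_{u_0}$ is a suffix of $I_{u_0}$, and $[a,b]\cap I_{u_1}$ is a prefix of $I_{u_1}$. So for fixed $u'$, the possible pieces form a chain. If $u$ is a leaf, the whole request is one piece, and we treat it as a chain with one member. We call these the \emph{outer} chains, and make the leader of each of the at most two pieces a fast candidate. A link occurs in at most $2(h+1)$ outer chains: one for each choice of an end and of a node $u$ whose interval contains that end.

\emph{Home below $u$.} For every internal node $w$, define two \emph{inner} chains on the links with home $w$. Their members are the sets $\{(i,j):i\le\theta\}$ and the sets $\{(i,j):j\ge\theta\}$, as $\theta$ varies. Suppose $I_w\subseteq I_{u_0}$. A link with home $w$ crosses $[a,b]$ exactly when $i<a\le j$, which requires $a\in I_w$. The condition reduces to $i<a$ if $a$ lies below the left child of $w$, and to $j\ge a$ if it lies below the right child. So the crossing links with home $w$ form a member of an inner chain. The case $I_w\subseteq I_{u_1}$ is symmetric, with the condition $i\le b<j$. This gives at most $2h$ pieces, and we make their leaders slow candidates. A link occurs in two inner chains.

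\emph{Home equal to $u$.} Such a link has $i\in I_{u_0}$ and $j\in I_{u_1}$. It crosses $[a,b]$ exactly when
\[
(i,j)\le(a-1,\,b)\qquad\text{or}\qquad(-i,-j)\le(-a,\,-b-1).
\]
Apply Lemma~\ref{lem:quad} to the links with home $u$ in each of these two representations, and add the candidates of the two quadrants. This adds at most $2$ fast and $2h$ slow candidates. A link occurs in two such point sets.

In total there are at most $4$ fast and $4h$ slow candidates, and they can be computed in polynomial time. Run Algorithm~\ref{alg:cut}. A request containing a link $p$ contains it in one of its pieces. By \eqref{eq:load} and Lemmas~\ref{lem:chain} and~\ref{lem:quad},
\[
\sum_{t:\,p\in R_t}y_t\le2(h+1)\cdot2c_p+2\cdot2h\,c_p+2(8h+3)c_p=(24h+10)\,c_p .
\]
Summing over the links of an optimal solution gives $Y\le(24h+10)\OPT$. The algorithm pays at most $8Y$.
\end{proof}

\subsection{From cycles to general graphs}

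We use the reduction of \cite{HSUZ26}, which rests on the following theorem.

\begin{theorem}[Dinitz, Karzanov and Lomonosov \cite{DKL76}]
For every connected graph, one can compute in polynomial time a cyclic order of the vertices in which both sides of every minimum cut are arcs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Replace $G$ by the cycle through its vertices in this order, keeping the links and their costs. Each requested cut is a minimum cut of the cycle and is crossed by the same links as before. The hitting set instance is unchanged, so Theorem~\ref{thm:cycle} applies.
\end{proof}

\section[An O(log phi log s)-competitive algorithm for weighted sparse set systems]{An $O(\log\varphi\log s)$-competitive algorithm for weighted sparse set systems}\label{sec:sparse}

In this section $(U,\F)$ is $(\varphi,d)$-sparse, and hidden constants depend only on $d$ and $r$. The members of $\F$ that make up a request are its \emph{parts}. We will work with copies of elements, and a copy has the cost of its element. For two elements or copies $p,q$, let $m(p,q)=\min\{c_p,c_q\}$. For a set $\Gamma$ of ordered pairs, let $m(\Gamma)=\sum_{(p,q)\in\Gamma}m(p,q)$.

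The algorithm has two stages. The first is deterministic and selects a group of copies for each request. The second rounds these groups.

\subsection{Counting pairs in light sets}

We start with a weighted form of the sampling argument of Clarkson and Shor \cite{CS89}.

\begin{lemma}\label{lem:pairs}
Let $z\in\R^U_{\ge0}$ and $\lambda>0$. Let $\Pi(\lambda)$ be the set of ordered pairs $(p,q)$, with $p=q$ allowed, that lie in a common set $S\in\F$ with $z(S)\le\lambda$. Then
\[
\sum_{(p,q)\in\Pi(\lambda)}m(p,q)\,z_pz_q\le9\varphi\lambda\,(c\cdot z).
\]
\end{lemma}

\begin{proof}
For $\theta\ge0$, let $W=\{p:c_p>\theta,\ z_p\le\lambda\}$. Sample each $p\in W$ independently with probability $z_p/(2\lambda)$. Let $(p,q)\in\Pi(\lambda)$ be a pair of distinct elements of $W$, witnessed by $S$. By the union bound, no other element of $S$ is sampled with probability at least $1/2$. So $\{p,q\}$ is a trace on the sample with probability at least $z_pz_q/(8\lambda^2)$.

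The expected number of traces of size two on the sample is at most $\varphi z(W)/(2\lambda)$. Hence the sum of $z_pz_q$ over these ordered pairs is at most $8\varphi\lambda z(W)$. The pairs with $p=q$ add at most $\lambda z(W)$. Every element that occurs in $\Pi(\lambda)$ has $z_p\le\lambda$, so
\[
\sum_{(p,q)\in\Pi(\lambda):\ m(p,q)>\theta}z_pz_q\le9\varphi\lambda\sum_{p:\,c_p>\theta}z_p .
\]
Integrating over $\theta\ge0$ proves the lemma.
\end{proof}

\subsection{Selecting groups of copies}

Let $M$ be the least power of two with $M\ge s$, and set
\[
H=\sum_{a=1}^M\frac1a=O(\log s),\qquad i_{\max}=\log_2M,\qquad K_i=4^iM,\qquad\beta=2304\,r\varphi .
\]
There are two kinds of accounts.

\paragraph{Copies.} Each element $p$ has $M$ copies, each with an account of price $c_p/M$. A copy becomes \emph{active} when its account closes. Let $a_p$ be the current number of active copies of $p$.

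\paragraph{Permits.} For each element $p$, each copy $e$ of any element, and each index $0\le i<i_{\max}$, there is a \emph{permit} $(p,e,i)$ with an account of price $m(p,e)/M$. The permit is \emph{held} once its account has closed.

\medskip
Let $S\in\F$ and $p\in S$. The \emph{rank} of $p$ in $S$ is the least $i<i_{\max}$ such that $(p,e,i)$ is held for every active copy $e$ of every element of $S$. If there is no such $i$, the rank is $i_{\max}$. We write $S^i$ for the current set of elements of rank $i$ in $S$. Ranks may go both up and down over time.

\begin{algo}\label{alg:groups}
Process every request, whether or not it is already hit, by repeating the following steps.
\begin{enumerate}
\item If some element $p$ of the request has $a_p=M$, buy $p$ and finish.
\item If $a(S^i)\ge K_i$ for some part $S$ and some $i<i_{\max}$, let $Q$ be the set of active copies of the elements of $S^i$. Output $(S,Q)$ as a \emph{group of type $i$} and finish.
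\item Otherwise, run the clock until an account closes. During this time, for every part $S$, every $i\le i_{\max}$ and every $p\in S^i$:
\begin{enumerate}
\item pay for the first inactive copy of $p$ at rate $8^{-i}(a_p+1)/M$;
\item if $i\ge1$, pay at rate $\beta2^i$ for one permit $(p,e,i-1)$ that is not yet held, where $e$ is an active copy of an element of $S$.
\end{enumerate}
\end{enumerate}
\end{algo}

The permit in step 3(b) exists by the definition of rank. There are polynomially many accounts, so the algorithm runs in polynomial time and $Y$ is finite. Whenever the clock runs, every part $S$ satisfies
\begin{equation}\label{eq:mass}
a(S^i)<K_i\qquad\text{for all }0\le i\le i_{\max}.
\end{equation}
For $i<i_{\max}$ this follows from step 2. For $i=i_{\max}$ it follows from $a(S)<sM\le K_{i_{\max}}$.

Let $x_p$ be the final value of $a_p/M$. Let $\Gamma_i$ be the set of ordered pairs of copies, equal or not, that lie in a common group of type $i$.

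\begin{lemma}[Few copies and few pairs]\label{lem:spend}
We have $c\cdot x\le4rY$. For every $i<i_{\max}$, we have $m(\Gamma_i)\le16r\beta\,2^{-i}K_i^2\,Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass} and $|S|\le M$, the payments for copies made by one part have total rate at most $\sum_i8^{-i}(4^i+1)\le4$. The active copies have total price $c\cdot x$. This proves the first bound.

By symmetry, at least half of $m(\Gamma_i)$ comes from pairs $(e,f)$ in which $f$ was activated no later than $e$. Take such a pair, and let $f$ be a copy of $p$. The permit $(p,e,i)$ is held, and its price is $m(e,f)/M$. All payments for it were made while $e$ was active, and hence while $f$ was active.

Now charge as follows. Whenever an amount is paid for a permit $(p,e,i)$, give $M$ times this amount to the pair $(e,f)$, for each of the $a_p$ currently active copies $f$ of $p$. Each pair considered above receives $m(e,f)$. Permits of index $i$ are paid for only by elements of rank $i+1$. So by \eqref{eq:mass}, charge is handed out at rate at most $rM\beta2^{i+1}K_{i+1}$. Therefore
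\[
m(\Gamma_i)\le2rM\beta2^{i+1}K_{i+1}Y=16r\beta\,8^iM^2Y=16r\beta\,2^{-i}K_i^2\,Y.\qedhere
\]
\end{proof}

The next lemma is the main step. It shows that the permits do not increase the clock time beyond the usual logarithmic bound.

\begin{lemma}[Clock time]\label{lem:time}
$Y\le4H\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal hitting set, and define
\[
z=\mathbf 1_O+\frac{x}{16rH}.
\]
By Lemma~\ref{lem:spend},
\begin{equation}\label{eq:z}
c\cdot z\le\OPT+\frac{Y}{4H}.
\end{equation}
For each request, choose a part that meets $O$. At clock time $\tau\in[0,Y]$, let $S$ be the chosen part of the current request, and let $S^i$ be its rank classes at that time. Then $z(S)\ge1$. For $j\ge1$, let $\mathcal T_j$ be the set of times at which $8^{j-1}\le z(S)<8^j$. Since the rank classes partition $S$,
\begin{equation}\label{eq:split}
Y=\sum_{j\ge1}\ \sum_{i=0}^{i_{\max}}\ \int_{\mathcal T_j}\frac{z(S^i)}{z(S)}\,d\tau .
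\end{equation}

\emph{Terms with $i<j$.} These are bounded through the payments for copies. Fix $p$. While $a_p=a$, step 3(a) pays into a single account of price $c_p/M$. So the integral of $\sum_i8^{-i}\mathbf 1[p\in S^i]$ over that period is at most $c_p/(a+1)$. Summing over $a=0,\ldots,M-1$ gives at most $Hc_p$. Now multiply by $z_p$ and sum over $p$ to obtain
\[
\int_0^Y\sum_i8^{-i}z(S^i)\,d\tau\le H\,(c\cdot z).
\]
For $i<j$ we have $1/z(S)\le8^{-i}$ on $\mathcal T_j$. So these terms of \eqref{eq:split} sum to at most $H(c\cdot z)$.

\emph{Terms with $i\ge j$.} These are bounded through the payments for permits. Fix $i\ge j\ge1$ and an element $p$. At every time in $\mathcal T_j$ with $p\in S^i$, step 3(b) pays at rate $\beta2^i$ for a permit $(p,e,i-1)$. Here $e$ is an active copy of some $q\in S$, so $(p,q)\in\Pi(8^j)$. For a given $q$, these permits have total price at most $m(p,q)x_q$. Multiply by $z_p$ and sum over $p$. Using $x_q\le16rHz_q$ and Lemma~\ref{lem:pairs}, we get
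\[
\beta2^i\int_{\mathcal T_j}z(S^i)\,d\tau\le\sum_{(p,q)\in\Pi(8^j)}m(p,q)\,z_px_q\le16rH\cdot9\varphi\,8^j\,(c\cdot z).
\]
Since $z(S)\ge8^{j-1}$ on $\mathcal T_j$, the $(i,j)$ term of \eqref{eq:split} is at most
\[
\frac{1152\,r\varphi}{\beta2^i}\,H(c\cdot z)=2^{-i-1}H(c\cdot z).
\]
For each $i$ there are $i$ choices of $j$, and $\sum_{i\ge1}i\,2^{-i-1}=1$. So these terms also sum to at most $H(c\cdot z)$.

With \eqref{eq:z}, we conclude that $Y\le2H(c\cdot z)\le2H\cdot\OPT+Y/2$.
\end{proof}

\subsection{Online rounding for groups}

We round by repeated halving, repairing a set whenever it loses too many copies, as in \cite{Var10,CGKS12}. An online sampler of this kind appears in \cite{BGK26}. Our groups need not be traces of $\F$. We deal with this by reusing an earlier set whenever it fits the current request.

\begin{lemma}\label{lem:round}
Let $K$ be a power of two. Let $(S_t,Q_t)$, $t=1,2,\ldots$, be a fixed sequence revealed online, where $S_t\in\F$ and $Q_t$ is a set of at least $K$ copies of elements of $S_t$. Let $A=\bigcup_tQ_t$ and $\Gamma=\bigcup_t(Q_t\times Q_t)$. There is a randomized polynomial-time online algorithm that hits every $S_t$ at expected cost
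\[
O\!\left(\log\varphi\cdot\frac{c(A)}{K}+\frac{m(\Gamma)}{\varphi K^2}\right).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon(\kappa)=\sqrt{24d\ln(\varphi\kappa)/\kappa}$. The sum of $\varepsilon(\kappa)$ over the powers of two $\kappa>\kappa^*$ is $O(\varepsilon(\kappa^*))$. So we can fix a power of two $\kappa^*=O(\log\varphi)$ for which this sum is at most $1/2$. Put
\[
\ell^*=\max\{0,\log_2(K/\kappa^*)\},\qquad\kappa_\ell=K/2^\ell,\qquad b_0=K,\qquad b_{\ell+1}=\bigl(1-\varepsilon(\kappa_\ell)\bigr)\,b_\ell/2 .
\]
Then $b_\ell\ge\kappa_\ell/2>0$ for all $\ell\le\ell^*$.

Let $A_0=A$, and let $A_{\ell+1}$ retain each copy of $A_\ell$ independently with probability $1/2$. The coins of a copy are tossed when it first appears. For each $\ell<\ell^*$ we keep a list $\mathcal B_\ell$ of sets of copies, which is initially empty. Ties are broken by fixed rules throughout.

When $(S_t,Q_t)$ arrives, set $B=Q_t$. For $\ell=0,\ldots,\ell^*-1$, perform the following \emph{round $\ell$}.
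\begin{enumerate}
\item If some set in $\mathcal B_\ell$ consists only of copies of elements of $S_t$, replace $B$ by the first such set. Otherwise append $B$ to $\mathcal B_\ell$.
\item If $|B\cap A_{\ell+1}|<b_{\ell+1}$, we say that $B$ \emph{fails}. In that case, buy the element of the cheapest copy in $B$ and stop. Otherwise replace $B$ by $B\cap A_{\ell+1}$.
\end{enumerate}
If no round fails, buy the element of any copy in $B$.

By induction, at the start of round $\ell$ and again after its first step, $B$ has the following properties. It is a subset of $A_\ell$ of size at least $b_\ell$. It is contained in some $Q_{t'}$. It consists of copies of elements of $S_t$. The same holds with $\ell=\ell^*$ after the last round. So $S_t$ is always hit. The purchases made without a failure cost at most $c(A_{\ell^*})$, which has expectation at most $\kappa^*c(A)/K$.

It remains to bound the cost of the failures in a round $\ell<\ell^*$. Write $\kappa=\kappa_\ell$. The final list $\mathcal B_\ell$ is determined by $A_0,\ldots,A_\ell$, and we condition on these sets. By the Chernoff bound, each $B\in\mathcal B_\ell$ fails with probability at most
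\[
\exp\bigl(-\varepsilon(\kappa)^2|B|/4\bigr)\le\exp\bigl(-\varepsilon(\kappa)^2\kappa/8\bigr)=(\varphi\kappa)^{-3d}.
\]

For a copy $e\in A$, let $\Gamma^+(e)=\{f:(e,f)\in\Gamma,\ c_f\ge c_e\}$ and $g_e=|\Gamma^+(e)\cap A_\ell|$. Fix $e\in A_\ell$, so that $g_e\ge1$. Let $W$ be the set of elements that have a copy in $\Gamma^+(e)\cap A_\ell$. Consider the sets of $\mathcal B_\ell$ whose cheapest copy is $e$. All their elements lie in $W$.

Suppose one of these sets, $B$, was appended for $S_t$, and another was appended later for $S_{t'}$. The elements of $B$ all lie in $S_t$. By step 1, they do not all lie in $S_{t'}$. Hence $S_t\cap W\ne S_{t'}\cap W$. By sparsity, there are at most $\varphi(g_e+1)^d\le\varphi(2g_e)^d$ such sets. Since $\min\{1,u\}\le u^{1/d}$ for $u\ge0$, the probability that one of them fails is at most
\[
\min\bigl\{1,\ \varphi(2g_e)^d(\varphi\kappa)^{-3d}\bigr\}\le\frac{2g_e}{\varphi\kappa^3}.
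\]
However many of them fail, the element of $e$ is bought only once.

Now remove the conditioning. We have $\E\bigl[\mathbf 1[e\in A_\ell]\,g_e\bigr]\le\kappa/K+(\kappa/K)^2|\Gamma^+(e)|$, and $\sum_ec_e|\Gamma^+(e)|\le m(\Gamma)$. So the failures in round $\ell$ have expected cost at most
\[
\frac2\varphi\left(\frac{c(A)}{\kappa^2K}+\frac{m(\Gamma)}{\kappa K^2}\right).
\]
The values of $\kappa$ are distinct powers of two, each at least $1$. Summing over them completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Run Algorithm~\ref{alg:groups}. For each $i$, pass the groups of type $i$ to a separate instance of Lemma~\ref{lem:round} with $K=K_i$. The groups do not depend on the coins, because Algorithm~\ref{alg:groups} is deterministic and ignores the purchases of the rounding. Every request is hit.

The elements bought in step 1 of Algorithm~\ref{alg:groups} have $x_p=1$, so they cost at most $c\cdot x$. For every type, $c(A)\le M(c\cdot x)$. By Lemma~\ref{lem:spend} and $\beta=O(\varphi)$, the total expected cost is at most
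\[
c\cdot x+\sum_{i<i_{\max}}O\!\left(\log\varphi\cdot4^{-i}(c\cdot x)+\frac{m(\Gamma_i)}{\varphi K_i^2}\right)=O(\log\varphi)\cdot Y .
\]
By Lemma~\ref{lem:time}, this is $O(\log\varphi\log s)\cdot\OPT$.
\end{proof}

\subsection{Geometric set systems}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
We take $s=N$. By the remark after Definition~\ref{def:sparse}, the ratio $O(\log N)$ follows once every $W$ has $O(|W|)$ traces of size two.

Consider bottomless rectangles. Let $\{p,q\}$ be a trace in which $q$ is at least as high as $p$. For fixed $q$, at most one such $p$ has $p_1\le q_1$. Indeed, if there were two, the rectangle for the one farther left would contain the other. Likewise, at most one has $p_1>q_1$. So three-sided rectangles of any one orientation have at most $2|W|$ traces of size two. For TL-rectangles, let $\F$ consist of the two orientations involved, and take $\varphi=4$ and $r=2$.

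For disks and pseudo-disks, the traces of size two form a planar graph \cite{BPR13}. For halfspaces in $\R^3$, their number is $O(|W|)$ \cite{CS89}. For shortest-path balls, they form a subgraph of a minor of the host graph \cite{ZCZ26}, so their number is $O(|W|)$ when a fixed minor is excluded. In these cases we take $r=1$.

For arbitrary rectangles we use the splitting of Aronov, Ezra and Sharir \cite{AES10}. Build a balanced binary tree on the distinct first coordinates, and let $U_u$ be the set of points below a node $u$. Let $\F$ consist of the intersections of the sets $U_u$ with rectangles that are unbounded to the left or to the right. Given a request, take the lowest node that spans the first coordinates of its points. If this node is a leaf, the request belongs to $\F$. Otherwise it is the union of two members of $\F$, one for each child. The number of traces of size two on $W$ is at most $\sum_u4|W\cap U_u|=O(|W|\log N)$. Each member of $\F$ is cut out of $U$ by a rectangle, so $\F$ has VC-dimension at most $4$. Theorem~\ref{thm:sparse} applies with $\varphi=O(\log N)$, $d=4$ and $r=2$.
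\end{proof}

\section{Unweighted sparse set systems}\label{sec:unit}

With unit costs, the groups can be rounded greedily. Say that a set $Z\subseteq U$ \emph{blocks} a pair of copies if every member of $\F$ that contains both their elements meets $Z$.

\begin{lemma}\label{lem:block}
Let $Q$ be a non-empty set of copies of elements of $S\in\F$. There is a non-empty $Z\subseteq S$ with $|Z|\le96\varphi$ that blocks at least half of the pairs in $Q\times Q$.
\end{lemma}

\begin{proof}
Let $u_p$ be the fraction of $Q$ formed by copies of $p$, and let $\lambda=24\varphi$. Put each $p$ into $Z$ independently with probability $\min\{1,\lambda u_p\}$. A pair with elements $p,q$ can remain unblocked only if $u_p,u_q<1/\lambda$. Such pairs with $p=q$ form at most a $1/\lambda$ fraction of $Q\times Q$.

For $p\ne q$ with $u_p,u_q<1/\lambda$, let $\pi_{pq}$ be the probability that some member of $\F$ contains $p$ and $q$ and no other element of $Z$. This bounds the probability that a pair with elements $p,q$ is unblocked. The event does not depend on the coins of $p$ and $q$. So $\{p,q\}$ is a trace on $Z$ with probability $\lambda^2u_pu_q\pi_{pq}$. Summing over ordered pairs and using sparsity gives
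\[
\lambda^2\sum u_pu_q\pi_{pq}\le2\varphi\,\E|Z|\le2\varphi\lambda .
\]

The expected unblocked fraction is therefore at most $(2\varphi+1)/\lambda\le1/8$. By Markov's inequality, some outcome has unblocked fraction at most $1/2$ and $|Z|\le4\lambda$. This $Z$ is non-empty, since the set $S$ shows that the empty set blocks no pair of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Run Algorithm~\ref{alg:groups}. When it outputs a group $(S,Q)$ for a request that is not yet hit, buy a set $Z$ as in Lemma~\ref{lem:block}. Since $\varphi$ is fixed and $|\F|$ is polynomial in $N$, exhaustive search finds $Z$ in polynomial time.

Every later request that is not hit on arrival avoids $Z$. So its group contains none of the pairs blocked by $Z$. Each purchase for a group of type $i$ thus uses up at least $K_i^2/2$ pairs of $\Gamma_i$, and no pair is used twice. With unit costs $|\Gamma_i|=m(\Gamma_i)$, so by Lemma~\ref{lem:spend} there are $O(2^{-i}Y)$ such purchases. Each costs $O(1)$, and step 1 of Algorithm~\ref{alg:groups} costs at most $c\cdot x=O(Y)$. By Lemma~\ref{lem:time}, the total cost is $O(Y)=O(\log s)\cdot\OPT$.
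\end{proof}

{\small
\begin{thebibliography}{AAABN09}

\bibitem[AAABN09]{AAABN09} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM J. Comput.} 39(2), 2009.

\bibitem[AES10]{AES10} B.~Aronov, E.~Ezra, and M.~Sharir. Small-size $\varepsilon$-nets for axis-parallel rectangles and boxes. \emph{SIAM J. Comput.} 39(7), 2010.

\bibitem[BGK26]{BGK26} S.~Bhore, A.~Gupta, and A.~Kumar. Improved online hitting set algorithms for structured and geometric set systems. arXiv:2603.14293, 2026. Retracted.

\bibitem[BN09]{BN09} N.~Buchbinder and J.~Naor. Online primal-dual algorithms for covering and packing. \emph{Math. Oper. Res.} 34(2), 2009.

\bibitem[BPR13]{BPR13} S.~Buzaglo, R.~Pinchasi, and G.~Rote. Topological hypergraphs. In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\bibitem[CGKS12]{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{SODA}, 2012.

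\bibitem[CS89]{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem[DKL76]{DKL76} E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. In \emph{Studies in Discrete Optimization}, Nauka, 1976.

\bibitem[DST24]{DST24} M.~De, S.~Singh, and C.~D. T\'oth. Online hitting sets for disks of bounded radii. arXiv:2412.04646, 2024.

\bibitem[ES14]{ES14} G.~Even and S.~Smorodinsky. Hitting sets online and unique-max coloring. \emph{Discrete Appl. Math.} 178, 2014.

\bibitem[GHL26]{GHL26} M.~Garg, F.~Hommelsheim, and A.~Lindermayr. Optimal online weighted connectivity augmentation. arXiv:2610.42046, 2026.

\bibitem[GKR12]{GKR12} A.~Gupta, R.~Krishnaswamy, and R.~Ravi. Online and stochastic survivable network design. \emph{SIAM J. Comput.} 41(6), 2012.

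\bibitem[GS26]{GS26} M.~Garg and A.~Subramanian. Online connectivity augmentation. In \emph{SODA}, 2026. arXiv:2606.18160.

\bibitem[HSUZ26]{HSUZ26} D.~Hathcock, A.~Subramanian, S.~W. Umboh, and M.~Zlatin. Weighted and unweighted online connectivity augmentation via geometric hitting set. arXiv:2611.08570, 2026.

\bibitem[NUW22]{NUW22} J.~Naor, S.~W. Umboh, and D.~P. Williamson. Tight bounds for online weighted tree augmentation. \emph{Algorithmica} 84, 2022.

\bibitem[TZ23]{TZ23} V.~Traub and R.~Zenklusen. A $(1.5+\varepsilon)$-approximation algorithm for weighted connectivity augmentation. In \emph{STOC}, 2023.

\bibitem[Var10]{Var10} K.~Varadarajan. Weighted geometric set cover via quasi-uniform sampling. In \emph{STOC}, 2010.

\bibitem[ZCZ26]{ZCZ26} M.~Zhou, Y.~Cao, and Z.~Zhang. Optimal online hitting set for disks via Delaunay graphs. arXiv:2611.31034, 2026.

\end{thebibliography}
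}

\end{document}
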